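\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{counterex}[thm]{Counter-example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\aro}{\longrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cm}{\mathcal M}
\newcommand{\ch}{\mathcal H}
\newcommand{\co}{\mathcal O}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
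\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rz}{\mathbf r_0}
\newcommand{\spc}{\mathrm{Spec}\,}
\newcommand{\pos}[2]{#1\llbracket#2\rrbracket}
\newcommand{\lau}[2]{#1(\!(#2)\!)}
\newcommand{\rep}[2]{\mathrm{Rep}_{#1}(#2)}
\newcommand{\mcrs}{\mathbf{MC}_{\mathrm{rs}}}

\begin{document}

\title[Parameters in an arbitrary ring]{Regular-singular connections with parameters in an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper has two parts. In the first, we find all commutative rings $R$ for which restriction is an equivalence between regular-singular connections over $\PP^1_R\smallsetminus\{0,\infty\}$ and over $\lau Rx$. They are the rings over which each monic polynomial takes invertible values at almost all integers, and they include every local $\QQ$-algebra. In the second, we identify these connections with the representations of an explicit group scheme. For connected noetherian $R$, we then show that the formal regular-singular connections are tensor equivalent to the $R$-representations of $\ZZ$ precisely when $R$ is a local $\QQ$-algebra, has an algebraically closed residue field, and is stable under the exponential and the logarithm of matrices.
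\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of validity of two theorems on regular-singular connections depending on parameters. Let $C$ be an algebraically closed field of characteristic zero and $R$ a \emph{complete} noetherian local $C$-algebra with residue field $C$. Extending the theory of Manin \cite{manin} and Deligne \cite[15.28--36]{deligne}, Hai, dos Santos and Tam proved that there is an equivalence of $R$-linear tensor categories
\[\tag{$*$}
\mcrs(\lau Rx/R)\simeq\rep R\ZZ
\]
between formal regular-singular connections and representations of $\ZZ$, and that the restriction functor
\[\tag{$**$}
\rz:\mcrs(R[x^\pm]/R)\aro\mcrs(\lau Rx/R)
\]
is an equivalence; see \cite[Corollary 9.7 and Theorem 10.1]{hdst}. Both proofs go through the artinian quotients of $R$ and depend on completeness.

The strongest subsequent result known to us is due to the same authors and Thinh \cite[Theorem 1.1]{hdstt}. There, $R$ is a \emph{Henselian} noetherian local domain over $C$ with residue field $C$. It is shown that $(**)$ is an equivalence on $R$-flat objects if $R$ is a G-ring, and on all objects if $R$ is a discrete valuation ring. The introduction of op.\ cit.\ points to arbitrary noetherian local rings as a further goal, and reports that no reasonable way was found to bring in representations of $\ZZ$. We settle both matters by giving necessary and sufficient conditions. Part I treats $(**)$ over all commutative rings. Part II treats $(*)$ over all noetherian rings.

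Here is what the individual sections contain.

Section \ref{s-def} sets up the categories and studies the \emph{finite vectors} of a connection $(M,\na)$, that is, the elements killed by a monic polynomial in $\na$. A connection over $R[x^\pm]$ is regular-singular exactly when all its elements are finite (Proposition \ref{p-global}). Over a field, finite vectors are sums of generalized eigenvectors, and their use is classical; see the account of Deligne's theorem in \cite[Section 6]{hdst}.

In Section \ref{s-res} we call a ring $R$ \emph{non-resonant} if, for every monic $P\in R[T]$, the element $P(n)$ is invertible for all but finitely many $n\in\ZZ$. Every semi-local $\QQ$-algebra is non-resonant.

Section \ref{s-restriction} proves the first main result, Theorem \ref{t-main}. For \emph{any} commutative ring $R$,
\[
\text{$(**)$ is an equivalence}\quad\Longleftrightarrow\quad\text{$R$ is non-resonant}.
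\]
In particular $(**)$ is an equivalence for every local $\QQ$-algebra, with no condition of completeness, Henselianity, noetherianity or flatness, and whatever the residue field. The main step is Proposition \ref{p-product}. It produces finite vectors from an infinite product of polynomials in $\na$, and never requires the exponents to be separated from one another.

Part II opens with Section \ref{s-group}, which gives a form of $(*)$ valid over all non-resonant rings. The group $\ZZ$ is replaced by a flat commutative group scheme $\Pi_R$ (Theorem \ref{t-group}). This is built from the Hopf algebra of linearly recursive sequences, for which see \cite{pt}, and \cite{agw,kurakin} over rings.

Section \ref{s-euler} concerns reduction to Euler form, the tool on which \cite{hdst} and \cite{hdstt} rest. For a connected noetherian ring, this reduction is always possible if and only if the ring is a Henselian local $\QQ$-algebra (Theorem \ref{t-euler}). So Theorem \ref{t-main} holds in cases where the classical normal form does not exist; Counter-example \ref{c-node} exhibits one of rank two.

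Section \ref{s-Z} proves the second main result, Theorem \ref{t-Z}. For any connected noetherian ring $R$,
\[
\begin{array}{c}\text{an $R$-linear tensor}\\ \text{equivalence $(*)$ exists}\end{array}
\Longleftrightarrow
\begin{array}{c}\text{$R$ is an exponential local $\QQ$-algebra}\\ \text{with algebraically closed residue field.}\end{array}
\]
Here ``exponential'' means that $\exp A$ and $\log(1+A)$ are defined over $R$, and not merely over its completion, for all matrices $A$ over $R$ with nilpotent reduction. Thus $(*)$ holds for convergent power series and is false for algebraic power series.

For relative Riemann--Hilbert correspondences on more general spaces, with formal or complex-analytic parameters, we refer to \cite{hds} and \cite{fmfs}. They are not used below.

\subsection*{Notation and conventions}
\begin{enumerate}[(1)]
\item Rings are commutative and unital, and $R$ is an arbitrary ring unless otherwise stated. A ring is \emph{connected} if its spectrum is non-empty and connected. A noetherian ring is a finite product of connected ones, and all our categories split accordingly.
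\item We write $R[x^\pm]=R[x,x^{-1}]$, $\lau Rx=\pos Rx[x^{-1}]$ and $\vt=x\,d/dx$. The projective line over $R$ with coordinate $x$ is $\PP_R$; the derivation $\vt$ extends to it.
\item For $P\in R[T]$ and $n\in\ZZ$, we put $P_n(T)=P(T-n)$. Two polynomials are \emph{coprime} if they generate the unit ideal of $R[T]$.
\item ``Almost all'' means ``all but finitely many''.
\item For a group or a group scheme $G$, the category of its representations on finitely presented $R$-modules is $\rep RG$. An object of $\rep R\ZZ$ is written $(W,u)$, where $u$ is the action of $1\in\ZZ$.
\item $C$ always denotes an algebraically closed field of characteristic zero.
\end{enumerate}

\section*{\large{\bf Part I}}

\section{Connections and their finite vectors}\label{s-def}

Let $B$ be one of the rings $R[x^\pm]$, $\pos Rx$, $\lau Rx$. A \emph{differential module} over $B$ is a $B$-module $M$ with an $R$-linear map $\na:M\to M$ such that $\na(fm)=\vt(f)m+f\na(m)$. Arrows are $B$-linear maps commuting with $\na$. Differential modules on $\PP_R$ are defined in the same way. Words such as ``free'' or ``finitely presented'' refer to the underlying module.

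\begin{dfn}
\begin{enumerate}[(1)]
\item $\mcrs(\lau Rx/R)$ is the category of differential modules over $\lau Rx$ isomorphic to $\cm[x^{-1}]$ for some finitely presented differential module $\cm$ over $\pos Rx$.
\item $\mcrs(R[x^\pm]/R)$ is the category of differential modules over $R[x^\pm]$ isomorphic to the restriction of some finitely presented differential module $\cm$ on $\PP_R$.
\end{enumerate}
The objects are called \emph{regular-singular connections}, and $\cm$ is called a \emph{logarithmic model}.
\end{dfn}

Both are $R$-linear tensor categories, and $\rz M=\lau Rx\ot_{R[x^\pm]}M$ defines the tensor functor $(**)$. If $R$ is noetherian, the definitions agree with those of \cite{hdst,hdstt}. In that case both categories are stable under differential submodules and quotients, hence abelian. Over $\lau Rx$, one replaces a model by its image in $M$ and takes intersections or images. Over $R[x^\pm]$, one may use Proposition \ref{p-global} below.

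We regard a differential module as an $R[T]$-module with $T$ acting as $\na$. Leibniz's rule gives
\begin{equation}\label{e-shift}
P_n(\na)(x^nm)=x^nP(\na)m.
\end{equation}

\begin{dfn}
An element of an $R[T]$-module $W$ is a \emph{finite vector} if a monic polynomial annihilates it. The submodule of finite vectors is $W^\fin$.
\end{dfn}

By the Cayley--Hamilton theorem, a vector is finite if and only if it lies in a finitely generated $R$-submodule stable under $T$. If $M$ is a differential module over $R[x^\pm]$ or $\lau Rx$, then \eqref{e-shift} shows that $M^\fin$ is a differential module over $R[x^\pm]$.

\begin{ex}[Euler connections]\label{x-euler}
Let $V$ be a finitely presented $R$-module and $A$ an endomorphism of it. We let $E(V,A)$ be $V[x^\pm]$ with
\[
\na(vx^n)=(Av+nv)x^n.
\]
It has the logarithmic model $\co_{\PP_R}\ot_RV$. Since $V$ is finitely presented, $\rz E(V,A)=\lau Vx$, with model $\pos Vx$. We refer to $V[x^\pm]$, $\pos Vx$ and $\lau Vx$, and to differential modules isomorphic to them, as \emph{Euler connections}. By a \emph{free Euler connection} we mean one for which $V$ is free. If $V=S$ is an $R$-algebra and $A$ is multiplication by $a\in S$, we write $E(S,a)$.

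For monic $P$, put $E_P=E(R[T]/(P),T)$. Evaluation at $1$ gives
\begin{equation}\label{e-univ}
\mathrm{Hom}(E_P,M)=\{m\in M\,:\,P(\na)m=0\},
\end{equation}
and likewise over $\pos Rx$ and $\lau Rx$. Hence, over each of the three rings, a differential module generated by finitely many finite vectors is a quotient of a free Euler connection.
\end{ex}

\begin{prp}\label{p-global}
For a finitely presented differential module $M$ over $R[x^\pm]$, the following are equivalent.
\begin{enumerate}[(1)]
\item $M$ is regular-singular.
\item $M=M^\fin$.
\item $M$ is the cokernel of an arrow between free Euler connections.
\end{enumerate}
\end{prp}

\begin{proof}
(1)$\Rightarrow$(2). A logarithmic model provides two finite generating families $\mathbf m$ and $\mathbf n$ of $M$ such that
\[
\na\mathbf m=A\mathbf m,\qquad \na\mathbf n=A'\mathbf n,\qquad \mathbf m=U\mathbf n,\qquad \mathbf n=U'\mathbf m,
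\]
where $A$ has entries in $R[x]$, $A'$ in $R[x^{-1}]$, and $U,U'$ in $R[x^\pm]$. After multiplying $\mathbf n$ by a power of $x$, we may suppose that $U$ has entries in $R[x^{-1}]$. Let $R'\subset R$ be the noetherian subring generated by all the coefficients involved. Let $N_0$ be the $R'[x]$-span of $\mathbf m$ and $N_\infty$ the $R'[x^{-1}]$-span of $\mathbf n$. They generate the same $R'[x^\pm]$-submodule of $M$, and so define a coherent sheaf on $\PP_{R'}$. Its module of global sections $N_0\cap N_\infty$ is finite over $R'$, stable under $\na$, and contains $\mathbf m$. Thus $M$ is generated by finite vectors, and $M=M^\fin$.

(2)$\Rightarrow$(3). By Example \ref{x-euler}, $M$ is a quotient of a free Euler connection. The kernel is finitely generated and consists of finite vectors, so it is such a quotient too.

(3)$\Rightarrow$(1). For large $d$, an arrow $E(V',A')\to E(V,A)$ extends to an arrow
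\[
\co_{\PP_R}(-d[0]-d[\infty])\ot_RV'\aro\co_{\PP_R}\ot_RV
\]
of differential modules. Its cokernel is a logarithmic model.
\end{proof}

Presentations by free Euler connections were used over Henselian discrete valuation rings in \cite[Section 2.3]{hdstt}. Over noetherian rings we shall also need Euler subobjects.

\begin{lem}\label{l-sub}
Let $R$ be a noetherian $\QQ$-algebra. Each non-zero $M\in\mcrs(R[x^\pm]/R)$ contains a copy of some $E(S,a)$, where $S=R[a]$ is a finite $R$-algebra and a domain.
\end{lem}

\begin{proof}
Choose $m\in M$ whose annihilator in the noetherian ring $R[T]$ is a prime $\g P$. This prime contains a monic polynomial. Put $S=R[T]/\g P$ and let $a$ be the class of $T$. By \eqref{e-shift}, each non-zero element of $x^nR[T]m$ has annihilator $\g P_n=\{P_n:P\in\g P\}$. The primes $\g P_n$ are the integer translates of a closed point in one fibre of $\spc R[T]\to\spc R$. In characteristic zero these translates are distinct, so no $\g P_n$ contains another.

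Given a finite relation $\sum m_j=0$ with $m_j\in x^jR[T]m$, multiply it by an element of $\prod_{j\ne n}\g P_j$ outside $\g P_n$. This gives $m_n=0$. Hence the arrow $E(S,a)\to M$ sending $1$ to $m$ is injective.
\end{proof}

\section{Non-resonant rings}\label{s-res}

\begin{dfn}
A ring $R$ is \emph{non-resonant} if, for each monic $P\in R[T]$, we have $P(n)\in R^\times$ for almost all $n\in\ZZ$.
\end{dfn}

Since $P(T)$ can be replaced by $\pm P(-T)$, it is enough to consider large positive $n$.

\begin{ex}\label{x-res}
\begin{enumerate}[(1)]
\item A $\QQ$-algebra with finitely many maximal ideals is non-resonant, because $P$ has finitely many roots in each residue field.
\item A commutative complex Banach algebra is non-resonant, because $P(n)/n^{\deg P}$ tends to $1$. For the same reason, so is the ring of germs of holomorphic functions along a compact subset of $\CC^r$.
\item A finitely generated $C$-algebra of positive dimension is never non-resonant. Indeed, Noether normalization gives an element $t$ such that no $t-n$ is invertible.
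\end{enumerate}
\end{ex}

\begin{lem}\label{l-coprime}
Let $R$ be non-resonant. Then $R$ is a $\QQ$-algebra. If $P,Q\in R[T]$ are monic, then $P_n$ and $Q$ are coprime for almost all $n$.
\end{lem}

\begin{proof}
The polynomial $T$ shows that all large integers are invertible, and so are their divisors. Next, the algebra $S=R[T,T']/(Q(T),P(T'))$ is finite over $R$, so $F(T-T')=0$ in $S$ for some monic $F$ over $R$. Then $F(n)$ annihilates
\[
S/(T-T'-n)=R[T]/(Q,P_n),
\]
and this ring is zero for almost all $n$.
\end{proof}

\section{The restriction functor}\label{s-restriction}

Our goal in this section is:

\begin{thm}\label{t-main}
Let $R$ be any ring. The functor
\[
\rz:\mcrs(R[x^\pm]/R)\aro\mcrs(\lau Rx/R)
\]
is an equivalence if and only if $R$ is non-resonant. In that case $M\mapsto M^\fin$ is a quasi-inverse. In particular, $\rz$ is an equivalence for every local or semi-local $\QQ$-algebra.
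\end{thm}

\subsection{Sufficiency}
We show first that a formal connection has enough finite vectors, and then that $\rz$ creates no new ones.

\begin{prp}\label{p-product}
Let $R$ be non-resonant. Every finitely generated differential module $\cm$ over $\pos Rx$ is generated by finitely many finite vectors.
\end{prp}

\begin{proof}
Choose a surjection $p:\pos Rx^r\to\cm$. Define $\na e_i$ to be any lift of $\na p(e_i)$, where $(e_i)$ is the standard basis, and extend by Leibniz's rule. Then $p$ is an arrow of differential modules. We may therefore assume that $\cm$ is free, and in particular $x$-adically complete and separated. By Nakayama's Lemma, it suffices to show that each $m\in\cm$ is congruent modulo $x\cm$ to a finite vector.

Let $P$ be the characteristic polynomial of the endomorphism of $\cm/x\cm$ induced by $\na$. Then $P(\na)\cm\subset x\cm$, and \eqref{e-shift} gives $P_n(\na)x^n\cm\subset x^{n+1}\cm$. So, with $F^{[j]}=P_0P_1\cdots P_{j-1}$,
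\begin{equation}\label{e-F}
F^{[j]}(\na)\cm\subset x^j\cm.
\end{equation}
By Lemma \ref{l-coprime} there is $N\ge1$ such that $P$ and $P_d$ are coprime for all $d\ge N$. By translation, $P_i$ and $P_n$ are coprime whenever $n-i\ge N$. Hence, for each $n\ge N$, there is $U^{[n]}\in R[T]$ with
\[
U^{[n]}P_n\equiv1\pmod{F^{[n-N+1]}}.
\]
Define a sequence in $\cm$ by
\[
m_N=m,\qquad m_{n+1}=(U^{[n]}P_n)(\na)\,m_n\quad(n\ge N).
\]
By \eqref{e-F}, we have $m_{n+1}-m_n\in x^{n-N+1}\cm$. The sequence therefore converges to an element $v\equiv m\pmod{x\cm}$. On the other hand, $m_n$ lies in $(P_N\cdots P_{n-1})(\na)\cm$, so that
\[
F^{[N]}(\na)m_n\in F^{[n]}(\na)\cm\subset x^n\cm.
\]
As $\na$ is $x$-adically continuous, $F^{[N]}(\na)v=0$.
\end{proof}

\begin{prp}\label{p-nonew}
Let $R$ be non-resonant and $M\in\mcrs(R[x^\pm]/R)$. The natural map $M\to\rz M$ is injective, with image $(\rz M)^\fin$.
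\end{prp}

\begin{proof}
By Proposition \ref{p-global}, $M$ is the cokernel of some $\ph:E(V',A')\to E(V,A)$. Then $\rz M$ is the cokernel of $\ph:\lau{V'}x\to\lau Vx$. Let $P$ be a monic polynomial annihilating $A$ and $A'$, so that $P_n(\na)$ annihilates $Vx^n$ and $V'x^n$.

\emph{Injectivity.} Let $m\in M$ vanish in $\rz M$. Choose a monic $Q$ with $Q(\na)m=0$, and $N$ such that $Q$ is coprime to $P_n$ for all $n\ge N$. Lift $m$ to $e\in V[x^\pm]$, and write $e=\ph(e')$ with $e'\in\lau{V'}x$. Truncating at a sufficiently high order, we get $e'=e'_1+e'_2$ with $e_1'\in V'[x^\pm]$ and $\ph(e_2')\in x^N\pos Vx$. Now $\ph(e'_2)=e-\ph(e_1')$ is a Laurent polynomial lifting $m$. It lies in $\bigoplus_{n=N}^{N'}Vx^n$ for some $N'$. So $m$ is annihilated both by $Q$ and by $P_N\cdots P_{N'}$. These are coprime, whence $m=0$.

\emph{The image.} Let $Q$ be any monic polynomial. For large $n$, the operator $Q(\na)$ is bijective on $Vx^n$, since $Q$ and $P_n$ are coprime. It is thus bijective on
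\[
\lau Vx/V[x^\pm]=\prod_{n\ge N}Vx^n\Big/\bigoplus_{n\ge N}Vx^n\qquad(N\text{ arbitrary}),
\]
and likewise on $\lau{V'}x/V'[x^\pm]$. Therefore it is bijective on $\rz M/M$, which is the cokernel of the map induced by $\ph$ between these two modules. It follows that $(\rz M)^\fin\subset M$. The other inclusion is given by Proposition \ref{p-global}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t-main}]
\emph{Full faithfulness.} An arrow $\rz M\to\rz M'$ preserves finite vectors. By Proposition \ref{p-nonew} it restricts to an arrow $M\to M'$, and this is the unique arrow inducing it.

\emph{Essential surjectivity.} Let $\cm$ be a logarithmic model of $M\in\mcrs(\lau Rx/R)$. By Proposition \ref{p-product}, $\cm$ is a quotient of a free Euler connection over $\pos Rx$. The kernel is finitely generated, so the same proposition applies to it. After inverting $x$, we obtain an exact sequence
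\[
\rz E(V',A')\aro\rz E(V,A)\aro M\aro0
\]
with $V$ and $V'$ free. By fullness, the first arrow is $\rz(\ph)$ for some $\ph$. Then $M\simeq\rz(\mathrm{Coker}\,\ph)$, and $\mathrm{Coker}\,\ph$ is regular-singular by Proposition \ref{p-global}.

Finally, Proposition \ref{p-nonew} identifies the quasi-inverse.
\end{proof}

\subsection{Necessity}

\begin{lem}\label{l-full}
Suppose that $\rz$ is full. Then each finite vector of $\rz E(V,A)$ lies in $V[x^\pm]$, and $R$ is a $\QQ$-algebra.
\end{lem}

\begin{proof}
By \eqref{e-univ}, a finite vector is the image of $1$ under an arrow $\rz E_P\to\rz E(V,A)$. This gives the first claim. For a prime number $p$, the element $\sum_{n\ge0}x^{pn}$ of $\rz E(R/pR,0)$ is killed by $\na$. It must be a Laurent polynomial, so $R/pR=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t-main}]
Let $\rz$ be an equivalence and let $P\in R[T]$ be monic. Put $S=R[T]/(P)$ and let $a\in S$ be the class of $-T$. On $M=\lau Sxe_1\oplus\lau Sxe_2$, define an $S$-linear connection by
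\begin{equation}\label{e-test}
\na e_1=ae_1,\qquad\na e_2=\Big(\sum_{n\ge0}x^n\Big)e_1.
\end{equation}
This is an object of $\mcrs(\lau Rx/R)$, and an extension of $\rz E(S,0)$ by $\rz E(S,a)$. As it belongs to the essential image of $\rz$, it is generated by $M^\fin$.

Let $I\subset\lau Sx$ be the set of $e_2$-coordinates of elements of $M^\fin$. By Lemma \ref{l-full}, $I$ is contained in $S[x^\pm]$, and it is a $\vt$-stable ideal of this ring. Since $S$ is a $\QQ$-algebra, each term of a Laurent polynomial can be extracted by applying a polynomial in $\vt$. So $I$ contains all coefficients of its elements. Now $I$ generates the unit ideal of $\lau Sx$, say $1=\sum f_ih_i$ with $h_i\in I$. Taking constant terms, we find $1\in I$.

Thus there is a finite vector $v=ge_1+e_2$, with $g=\sum g_nx^n$. Then
\[
\na v=\Big(\vt g+ag+\sum_{n\ge0}x^n\Big)e_1
\]
is a finite vector of $\rz E(S,a)$, hence a Laurent polynomial. This means that $(n+a)g_n=-1$ for all large $n$. For such $n$, the ring $S/(n+a)=R/(P(n))$ is zero.
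\end{proof}

Over a noetherian $\QQ$-algebra, only essential surjectivity can fail.

\begin{prp}\label{p-ff}
Let $R$ be noetherian. Then $\rz$ is fully faithful if and only if $R$ is a $\QQ$-algebra.
\end{prp}

\begin{proof}
One direction is in Lemma \ref{l-full}. Let $R$ be a $\QQ$-algebra. As above, it is enough to prove that for each $M$ the map $M\to\rz M$ is injective and its cokernel has no non-zero finite vector. Since $\lau Rx$ is flat over $R[x^\pm]$, the snake lemma shows that this property is stable under extensions. By Lemma \ref{l-sub} and noetherianity, $M$ is a finite successive extension of objects $E(S,a)$ with $S$ a domain. For such an object, a monic $Q$ acts on $Sx^n$ as multiplication by $Q(a+n)$, which is non-zero for almost all $n$. Hence $Q(\na)$ is injective on $\lau Sx/S[x^\pm]$.
\end{proof}

\begin{counterex}
Let $R=C[t]$ and $P=T-t$. Then \eqref{e-test} reads $\na e_1=-te_1$, $\na e_2=(1-x)^{-1}e_1$. The functor $\rz$ is full by Proposition \ref{p-ff}. So the argument following \eqref{e-test} shows that this connection does not come from $\mcrs(R[x^\pm]/R)$. By Theorem \ref{t-main}, it does extend once $R$ is replaced by any of its local rings.
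\end{counterex}

\section*{\large{\bf Part II}}

We turn to the description of regular-singular connections by representations.

\section{The group scheme of regular-singular connections}\label{s-group}

In this section $R$ is a $\QQ$-algebra. For an $R$-module $V$, let $T$ act on $\pos Vs$ as $d/ds$. Put
\[
\ch=\ch_R=\pos Rs^\fin.
\]
This is a subalgebra of $\pos Rs$: the product of two finitely generated submodules stable under $d/ds$ is again such a submodule. Its elements are the exponential generating series of linearly recursive sequences. We recall its Hopf algebra structure; compare \cite{pt,agw,kurakin}.

For monic $P$, the solutions of $P(d/ds)f=0$ in $\pos Vs$ are identified with $V^{\deg P}$ by their initial values. Taking the union over $P$, we see that $\ch$ is $R$-flat and that
\begin{equation}\label{e-H}
V\ot_R\ch=\pos Vs^\fin.
\end{equation}
Applying this twice embeds $V\ot\ch\ot\ch$ in $\pos V{s,s'}$, and similarly with more factors. It also shows that $f(s+s')=\sum f^{(n)}(s)s'^n/n!$ lies in $\ch\ot\ch$ for $f\in\ch$. So $\ch$ is a Hopf algebra, with coproduct $f(s+s')$, counit $f(0)$ and antipode $f(-s)$.

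Let $G=\spc\ch$. The group-like element $e^s$ defines a character
\[
\chi:G\aro\GG_m=\spc R[x^\pm],
\]
and we put
\[
\Pi_R=\mathrm{Ker}\,\chi=\spc\ch/(e^s-1).
\]

\begin{thm}\label{t-group}
The commutative affine group scheme $\Pi_R$ is flat over $R$, and $M\mapsto M/(x-1)M$ lifts to an equivalence of $R$-linear tensor categories $\mcrs(R[x^\pm]/R)\simeq\rep R{\Pi_R}$. If $R$ is non-resonant, we therefore have a tensor equivalence
\[
\mcrs(\lau Rx/R)\stackrel\sim\aro\rep R{\Pi_R},\qquad M\longmapsto M^\fin/(x-1)M^\fin.
\]
\end{thm}

The proof requires:

\begin{lem}\label{l-flat}
The morphism $\chi$ is faithfully flat.
\end{lem}

\begin{proof}
We use the following classical fact. If $K$ is a field of characteristic zero, a differential module $W=W^\fin$ over $K[x^\pm]$ is torsion-free. Indeed, we may suppose $W$ finitely generated. Its torsion submodule is then a finite-dimensional $K$-space, stable under $\na$, on which $x^{-1}\na x=\na+1$. Taking traces shows that this space is zero.

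Since $\ch_R$ is the filtered union of the $\ch_{R'}$, with $R'\subset R$ a finitely generated $\QQ$-algebra, we may assume $R$ noetherian. Put $B=R[x^\pm]$. Through $x\mapsto e^s$, the pair $(\ch,d/ds)$ is a differential module over $B$ consisting of finite vectors. With $\delta=1\ot x-x\ot1$, it has the $B$-flat resolution
\[
0\aro B\ot_R\ch\stackrel\delta\aro B\ot_R\ch\aro\ch\aro0.
\]
So, for a $B$-module $N$, the kernel and cokernel of $\delta$ on $N\ot_R\ch$ are $\mathrm{Tor}_1^B(N,\ch)$ and $N\ot_B\ch$.

Let $\g q$ be a prime of $B$, let $K$ be its residue field and $c\in K$ the image of $x$. Then $W=K\ot_R\ch$ is a differential module over $K[x^\pm]$ consisting of finite vectors, and $\delta$ acts on it as $x-c$. Hence $\delta$ is injective on $W$. As $\ch$ is $R$-flat, $(B/\g q)\ot_R\ch\subset W$, and so $\mathrm{Tor}_1^B(B/\g q,\ch)=0$. This holds for all $\g q$, so $\ch$ is $B$-flat.

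The counit shows that $1\ne0$ in $W$. Thus $W'=K[x^\pm]\cdot1$ is a free differential submodule of rank one. As $W/W'$ is torsion-free, $W'/(x-c)W'$ injects into $W/(x-c)W=K\ot_B\ch$. Hence no fibre of $\chi$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-group}]
Flatness of $\Pi_R$ follows from Lemma \ref{l-flat}. Using \eqref{e-H}, write a linear map $V\to V\ot\ch$ as $v\mapsto\sum A^{(n)}(v)s^n/n!$. It is a coaction if and only if $A^{(0)}=\mathrm{id}$ and $A^{(m)}A^{(n)}=A^{(m+n)}$, that is, if and only if it equals $e^{sA}$ for an endomorphism $A$. Moreover $P(d/ds)e^{sA}v=e^{sA}P(A)v$. So a $G$-module is the same as an $R[T]$-module consisting of finite vectors. The tensor product of $G$-modules corresponds to $A\ot1+1\ot A'$.

Let $G$ act on $\GG_m$ by translation through $\chi$. A coaction $e^{s\na}$ on an $R[x^\pm]$-module is an equivariant structure when $e^{s\na}(xm)=xe^se^{s\na}m$. This says that $\na x=x(\na+1)$, which is Leibniz's rule. By Proposition \ref{p-global}, $\mcrs(R[x^\pm]/R)$ is thus the tensor category of finitely presented $G$-equivariant modules on $\GG_m$.

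By Lemma \ref{l-flat}, $\chi$ is a $\Pi_R$-torsor for the fpqc topology. Faithfully flat descent along $\chi$ identifies our category with that of finitely presented $G\times\Pi_R$-equivariant modules on $G$. Descent along $G\to\spc R$ identifies the latter with $\rep R{\Pi_R}$. The composite takes the fibre at $x=1$. The last assertion follows from Theorem \ref{t-main}.
\end{proof}

\begin{ex}
For $R=C$ we have $\ch=\bigoplus_{\vr\in C}C[s]e^{\vr s}$. Hence $\Pi_C=\mathrm{Diag}(C/\ZZ)\times\GG_a$, which is the group scheme of \cite[Section 5]{hdst}.
\end{ex}

\section{Euler connections and Henselian rings}\label{s-euler}

Let $R$ be a Henselian local $\QQ$-algebra with residue field $k$, and let $W=W^\fin$ be an $R[T]$-module. For a monic irreducible $\pi\in k[T]$, let $W(\pi)$ consist of the elements killed by some monic polynomial whose reduction is a power of $\pi$. By Hensel's Lemma, every monic polynomial is a product of polynomials of this kind. By Nakayama's Lemma, those attached to different $\pi$ are coprime. We obtain a functorial decomposition
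\begin{equation}\label{e-jordan}
W=\bigoplus_\pi W(\pi),
\end{equation}
a version of the Jordan decomposition of \cite[Section 2.2]{hdstt}.

The group $\ZZ$ acts freely on the monic irreducible polynomials by $\pi\mapsto\pi_n$. Fix a set $\tau$ of representatives for the orbits. Let $\mathbf{End}^\tau_R$ be the category of couples $(V,A)$ as in Example \ref{x-euler} such that $V(\pi)=0$ for $\pi\notin\tau$. Its arrows are the $R[T]$-linear maps.

\begin{thm}\label{t-euler}
\begin{enumerate}[(1)]
\item If $R$ is a Henselian local $\QQ$-algebra, both functors
\[
\mathbf{End}_R^\tau\stackrel E\aro\mcrs(R[x^\pm]/R)\stackrel{\rz}\aro\mcrs(\lau Rx/R)
\]
are equivalences. In particular, every regular-singular connection is an Euler connection.
\item Let $R$ be connected and noetherian. If every object of $\mcrs(\lau Rx/R)$ is an Euler connection, then $R$ is a Henselian local $\QQ$-algebra.
\end{enumerate}
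\end{thm}

The second part, and also the next section, rely on a piece of commutative algebra.

\begin{lem}\label{l-nonhensel}
Let $R$ be a connected noetherian ring which is not Henselian local. There are a finite $R$-algebra $S$ which is a domain, and an element $f\in S$, such that $f$ and $f-1$ are non-units of $S$ and non-squares in its fraction field $K$.
\end{lem}

\begin{proof}
Suppose that all finite $R$-algebras which are domains were local. Let $R'$ be any finite $R$-algebra. Each irreducible component of $\spc R'$ would have a single closed point, and two components which meet would have the same one. So $R'$ would be a product of local rings. Then $R$ would be local and Henselian \cite[IV, 18.5.11]{ega}.

Hence some finite $R$-algebra $S$ is a domain with two distinct maximal ideals $\g m_0$ and $\g m_1$. A noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field \cite[II, 7.1.7]{ega}. So there are surjective valuations $v_i:K^\times\to\ZZ$, non-negative on $S$ and positive on $\g m_i$. Choose $s_i\in S$ with $v_i(s_i)$ odd, and $N$ larger than both these values. By the Chinese remainder theorem, there is $f\in S$ with
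\[
f\equiv s_0\pmod{\g m_0^N},\qquad f-1\equiv s_1\pmod{\g m_1^N}.
\]
Then $v_0(f)$ and $v_1(f-1)$ are odd and positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-euler}]
(1) The functor $\rz$ is an equivalence by Theorem \ref{t-main}. For $M\in\mcrs(R[x^\pm]/R)$, put $M_\tau=\bigoplus_{\pi\in\tau}M(\pi)$. By \eqref{e-shift} we have $x^nM(\pi)=M(\pi_n)$, so \eqref{e-jordan} gives $M=\bigoplus_nx^nM_\tau$. In particular
\begin{equation}\label{e-fibre}
M_\tau\simeq M/(x-1)M
\end{equation}
is finitely presented, and $M=E(M_\tau,\na)$. Conversely, $E(V,A)_\tau=V$ for $(V,A)\in\mathbf{End}_R^\tau$.

(2) \emph{Step 1: $R$ is a $\QQ$-algebra.} Otherwise $R$ has a quotient $k$ which is a field of characteristic $p>0$. If $(\lau kx,\vt+x)$ were an Euler connection $\lau Vx$, then $V$ would be a line over $k$. There would be $\vr\in k$ and $g=\sum_{n\ge m}g_nx^n$, with $g_m\ne0$, such that $(\vt+x)g=\vr g$. This reads $g_{n-1}=(\vr-n)g_n$. It forces first $\vr=m$ and then $g_m=(-1)^pp!\,g_{m+p}=0$, a contradiction.

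By Proposition \ref{p-ff}, $\rz$ is now fully faithful. So every object of $\mcrs(R[x^\pm]/R)$ is an Euler connection as well.

\emph{Step 2: A connection which is not Euler.} Assume that $R$ is not Henselian local, and take $S$ and $f$ as in Lemma \ref{l-nonhensel}. The ring $S[X]/(X^2-f)$ is a domain. Let $D$ be its $R$-subalgebra generated by $a=(1+X)/2$. Modulo a maximal ideal of $S$ containing $f-1$, we can send $X$ to $-1$ or to $1$. We obtain a quotient $k$ of $R$ which is a field, and two morphisms of $R$-algebras
\[
p_0,p_1:D\aro k,\qquad p_i(a)=i.
\]
Extend them coefficientwise to $D[x^\pm]$. Then $g\mapsto p_0(g)$ and $g\mapsto xp_1(g)$ are both arrows $E(D,a)\to E(k,0)$. Hence
\begin{equation}\label{e-node}
M=\{g\in E(D,a)\,:\,p_0(g)=xp_1(g)\}
\end{equation}
is regular-singular.

Suppose that $M=\bigoplus_nx^nV$ for a $\na$-stable $R$-submodule $V$. Let $F$ be the fraction field of the image of $R$ in $D$. Then $F\ot_RE(D,a)=\bigoplus_nF(a)x^n$ is a sum of pairwise non-isomorphic simple $F[T]$-modules. So $F\ot_RV$ is the sum of some of them. Its multiples by the powers of $x$ are in direct sum, so at most one summand occurs. Thus $V\subset Dx^m$ for some $m$, and $M$ is a graded submodule of $D[x^\pm]$. But $a+(1-a)x$ belongs to $M$ and $a$ does not. This contradiction ends the proof.
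\end{proof}

\begin{counterex}\label{c-node}
Let $R=C[t]_{(t)}$ and $D=R[a]$ with $a^2-a=t$. The connection \eqref{e-node} has the basis $e_1=a+(1-a)x$, $e_2=t(1-a)$, in which
\[
\na e_1=\big(1+t(1-x)\big)e_1+(1-x)^2e_2,\qquad\na e_2=-t^2e_1-t(1-x)e_2.
\]
This system is regular-singular at $0$ and $\infty$, and no element of $\mathrm{GL}_2(\lau Rx)$ transforms it into one with coefficients in $R$.
\end{counterex}

\section{Comparison with representations of $\ZZ$}\label{s-Z}

Let $R$ be a noetherian local $\QQ$-algebra with maximal ideal $\g r$, and let a hat denote $\g r$-adic completion. An endomorphism $A$ of a finite $R$-module $V$ is \emph{topologically nilpotent} if it is nilpotent on $V/\g rV$. The usual series then define endomorphisms $\exp A$ and $\log(1+A)$ of $\wh V$.

\begin{dfn}
The noetherian local $\QQ$-algebra $R$ is \emph{exponential} if, for each topologically nilpotent square matrix $A$ over $R$, the matrices $\exp A$ and $\log(1+A)$ have their entries in $R\subset\wh R$.
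\end{dfn}

\begin{thm}\label{t-Z}
For a connected noetherian ring $R$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\mcrs(\lau Rx/R)\simeq\rep R\ZZ$ as $R$-linear tensor categories.
\item $\mcrs(R[x^\pm]/R)\simeq\rep R\ZZ$ as $R$-linear tensor categories.
\item $R$ is an exponential local $\QQ$-algebra with algebraically closed residue field.
\end{enumerate}
A ring satisfying these conditions is Henselian.
\end{thm}

No compatibility with fibre functors or with completion is assumed in (1) or (2).

\subsection{Two lemmas}
Call a monic polynomial \emph{distinguished} if it is congruent to a power of $T$ modulo $\g r$. An endomorphism $A$ of a finite module $V$ is topologically nilpotent if and only if a distinguished polynomial annihilates it. Indeed, if $A^mV\subset\g rV$, the Cayley--Hamilton theorem in the form \cite[Theorem 2.1]{matsumura}, applied to $A^m$, gives such a polynomial.

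\begin{lem}\label{l-exp}
For a noetherian local $\QQ$-algebra $R$, the following are equivalent.
\begin{enumerate}[(a)]
\item $R$ is exponential.
\item For each distinguished $P$, the elements $\exp T$ and $\log(1+T)$ of $\wh R[T]/(P)$ lie in $R[T]/(P)$.
\item For each topologically nilpotent endomorphism $A$ of a finite $R$-module $V$, the maps $\exp A$ and $\log(1+A)$ preserve $V\subset\wh V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a)$\Rightarrow$(b), take for $A$ the multiplication by $T$ and evaluate at $1$. For (b)$\Rightarrow$(c), regard $V$ as a module over $R[T]/(P)$ with $P$ distinguished. Finally (a) is a special case of (c).
\end{proof}

\begin{lem}\label{l-squares}
Let $R$ be a connected noetherian $\QQ$-algebra. Suppose that, for each finite $R$-algebra which is a domain, all its units are squares in its fraction field. Then $R$ is Henselian local.
\end{lem}

\begin{proof}
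If not, take $S$, $K$ and $f$ as in Lemma \ref{l-nonhensel}. Let $d$ be a square root of $f(f-1)$ in an algebraic closure of $K$. The element $u=2f-1+2d$ is a unit of $S[d]$, with inverse $2f-1-2d$. So $u=v^2$ for some $v\in K(d)$, and
\[
(v+v^{-1})^2=u+u^{-1}+2=4f.
\]
Hence $f=(b+cd)^2$ with $b,c\in K$. As $f$ is not a square in $K$, we have $d\notin K$ and $c\ne0$, which forces $b=0$. Then $f-1=c^{-2}$, a contradiction.
\end{proof}

\subsection{Construction of the monodromy}

\begin{proof}[Proof of (3)$\Rightarrow$(1) in Theorem \ref{t-Z}]
\emph{Step 1: $R$ is Henselian.} Let $S$ be a finite $R$-algebra and $J$ its Jacobson radical. Then $S/J$ is a finite product of algebraically closed fields. So each unit of $S$ has the form $w^2(1+a)$ with $a\in J$. Lemma \ref{l-exp}(c), applied to multiplications in $S$, shows that $b=\log(1+a)$ lies in $J$ and that $\exp(b/2)$ lies in $S$. Thus all units of $S$ are squares, and Lemma \ref{l-squares} applies.

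\emph{Step 2: The tensor functor.} Being a Henselian $\QQ$-algebra, $R$ contains a field $C$ mapping onto its residue field. Write $W(\vr)$ for $W(T-\vr)$, and view $\tau$ as a subset of $C$. Fix an isomorphism of groups $\alpha:C/\ZZ\to C^\times$. One exists because both groups are divisible, have torsion $\QQ/\ZZ$ and have the same rank \cite[Lemma 5.8]{hdst}.

Let $M\in\mcrs(R[x^\pm]/R)$. By the proof of Theorem \ref{t-euler}(1), each $M(\vr)$ is a finite $R$-module, and $\na-\vr$ is topologically nilpotent on it. By Lemma \ref{l-exp} we can define an automorphism $\mu_M$ of $M$, natural in $M$, by
\[
\mu_M=\alpha(\vr)\exp(\na-\vr)\quad\text{on }M(\vr).
\]
Multiplication by $x$ carries $(M(\vr),\na-\vr)$ isomorphically onto $(M(\vr+1),\na-\vr-1)$, and $\alpha(\vr+1)=\alpha(\vr)$. So $\mu_M$ is $R[x^\pm]$-linear.

The natural map $M(\vr)\ot_RM'(\vr')\to M\ot M'$ intertwines the topologically nilpotent operator $(\na-\vr)\ot1+1\ot(\na-\vr')$ with $\na-\vr-\vr'$. Its image therefore lies in $(M\ot M')(\vr+\vr')$. Since $\alpha$ and $\exp$ turn sums into products, $\mu_{M\ot M'}=\mu_M\ot\mu_{M'}$. Also $\mu_\one=\mathrm{id}$. Hence
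\[
\Phi:M\longmapsto\big(M/(x-1)M,\ \mu_M\big)
\]
is an $R$-linear tensor functor to $\rep R\ZZ$.

\emph{Step 3: It is an equivalence.} By \eqref{e-fibre}, the functor $\Phi\circ E$ sends $(V,A)\in\mathbf{End}_R^\tau$ to $V$ with the automorphism $\bigoplus_{\vr\in\tau}\alpha(\vr)\exp(A-\vr)$. Conversely, let $(W,u)\in\rep R\ZZ$, and decompose $W=\bigoplus_cW(c)$ with $T$ acting as $u$. As $u$ is invertible, $W(0)=0$ by Nakayama's Lemma. For $c\in C^\times$, let $\vr\in\tau$ be the element with $\alpha(\vr)=c$, and put $A=\vr+\log(c^{-1}u)$ on $W(c)$. This is allowed by Lemma \ref{l-exp}, and defines an inverse to $\Phi\circ E$. We conclude by Theorem \ref{t-euler}(1).
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{t-Z}]
In $\rep R\ZZ$, the $R$-module
\[
\mathrm{Ext}^1(\one,(W,u))=W/(u-1)W
\]
is finite. By (1), so is $\mathrm{Ext}^1(\one,L)$ for every $L\in\mcrs(\lau Rx/R)$.

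Let $P$ be monic, $S=R[T]/(P)$ and $L=\rz E(S,-T)$. Each $f\in L$ defines an extension $L\oplus\lau Rxe$ of $\one$ by $L$, with $\na e=f$. It is regular-singular, having the model $x^{-d}\pos Sx\oplus\pos Rxe$ for large $d$. Its class is $R$-linear in $f$, and vanishes exactly when $f\in\na L$. We obtain injections of $R$-modules
\[
\bigoplus_{n\in\ZZ}R/(P(n))=\bigoplus_{n\in\ZZ}S/(n-T)\aro L/\na L\aro\mathrm{Ext}^1(\one,L).
\]
As $R$ is noetherian, almost all summands vanish. So $R$ is non-resonant, and Theorem \ref{t-main} gives (2).
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3) in Theorem \ref{t-Z}]
Let $\Phi:\mcrs(R[x^\pm]/R)\to\rep R\ZZ$ be an $R$-linear tensor equivalence. Throughout, $S$ denotes a finite $R$-algebra.

\emph{Step 1: $\Phi$ induces homomorphisms $\ep_S:(S,+)\to S^\times$, natural in $S$.} As in \cite[Section 7]{hdst}, consider objects $X$ endowed with a morphism of $R$-algebras $S\to\mathrm{End}(X)$. In the target of $\Phi$, they form $\rep S\ZZ$. In the source they form $\mcrs(S[x^\pm]/S)$, by Proposition \ref{p-global}, because finite vectors over $R$ and over $S$ are the same. So $\Phi$ induces an $S$-linear equivalence between these two categories.

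For a finite $R$-module $V$, the object $V\ot_R\one$ represents the functor $Y\mapsto\mathrm{Hom}_R(V,\mathrm{Hom}(\one,Y))$. Hence $\Phi$ preserves it, naturally in $V$. In particular $\Phi E(S,0)\simeq(S,1)$, compatibly with $S$. Next, $X\ot_SY$ is the quotient of $X\ot Y$ by the images of the maps $s\ot1-1\ot s$, where $s$ runs over a finite set of generators of $S$. Hence $\Phi$ commutes with $\ot_S$.

Since $E(S,a)\ot_SE(S,b)\simeq E(S,a+b)$, the $S$-module $\Phi E(S,a)$ is invertible. So $1\in\ZZ$ acts on it by a scalar $\ep_S(a)\in S^\times$, and $\ep_S(a+b)=\ep_S(a)\ep_S(b)$. If a morphism $S\to S'$ sends $a$ to $a'$, then $E(S',a')\simeq E(S',0)\ot_SE(S,a)$. This gives naturality.

For $u\in S^\times$, choose $L_u\in\mcrs(S[x^\pm]/S)$ with $\Phi L_u\simeq(S,u)$. Then $L_u\ot_SL_{u^{-1}}\simeq E(S,0)$, so $L_u$ is an invertible $S[x^\pm]$-module.

\emph{Step 2: $R$ is a Henselian local $\QQ$-algebra.} Let $k$ be a quotient of $R$ which is a field. The endomorphisms of $(k,1)$ are the scalars, so the same holds for $E(k,0)$. In characteristic $p$, multiplication by $x^p$ would be another one. Hence $R$ is a $\QQ$-algebra.

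Let $S$ be a domain with fraction field $K$, and let $u\in S^\times$. By Lemma \ref{l-sub}, applied over $S$, the connection $L_u$ contains some $E(S',a)$ with $S'=S[a]$ a domain finite over $S$. As $L_u$ is torsion-free of rank one, $S\subset S'\subset K$. Now $\Phi E(S',a)$ is an invertible $S'$-module which embeds $S$-linearly and equivariantly in $(S,u)$. Therefore
\begin{equation}\label{e-log}
u=\ep_{S'}(a).
\end{equation}
In particular $u=\ep_{S'}(a/2)^2$ is a square in $K$, and Lemma \ref{l-squares} applies.

\emph{Step 3: The residue field $k$ of $R$ is algebraically closed.} Let $k'/k$ be a finite extension. By \eqref{e-log}, $\ep_{k'}$ is surjective. Its kernel consists of those $a$ for which $E(k',a)\simeq E(k',0)$, and so equals $\ZZ$. Hence $k'^\times\simeq k'/\ZZ$ is divisible and has elements of every finite order. By Kummer theory, $k'$ has no cyclic extension of prime degree. But a non-trivial finite Galois extension of $k$ is cyclic of prime degree over some intermediate field. So there is none.

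\emph{Step 4: Identification of $\ep$.} The elements $\ep_{R[T]/(T^n)}(T)$ are compatible and define a series $e(T)\in\pos RT$. By naturality, $\ep_S(a)=e(a)$ whenever $a\in S$ is nilpotent. Using the algebras $R[T,T']/(T,T')^n$, we get $e(T+T')=e(T)e(T')$ and $e(0)=1$. So $e(T)=\exp(cT)$ for some $c\in R$.

Let $S$ be local, with maximal ideal $\g s$. Reducing modulo the powers of $\g r$, we find that
\begin{equation}\label{e-exp}
\ep_S(a)=\exp(ca)\quad\text{in $\wh S$, for all $a\in\g s$.}
\end{equation}
We claim that each $u\in1+\g s$ equals $\ep_S(a)$ for some $a\in\g s$. The ring $S$ is Henselian, so $L_u\simeq E(V,A)$ over $S$ by Theorem \ref{t-euler}(1). The $S$-module $V\simeq L_u/(x-1)L_u$ is invertible, hence free of rank one. So $L_u\simeq E(S,a)$ and $u=\ep_S(a)$ for some $a\in S$. The image of $a$ in $S/\g s=k$ lies in $\mathrm{Ker}\,\ep_k=\ZZ$. Since $E(S,n)\simeq E(S,0)$ for $n\in\ZZ$, we may subtract an integer from $a$. This proves the claim.

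Applying the claim to $S=k[T]/(T^2)$ shows that $c\in R^\times$. Now let $S$ be any finite local $R$-algebra and $b\in\g s$. By \eqref{e-exp}, $\exp b=\ep_S(c^{-1}b)$ lies in $S$. Writing $1+b=\ep_S(a)$ with $a\in\g s$, we see that $\log(1+b)=ca$ lies in $S$ too. By Lemma \ref{l-exp}(b), $R$ is exponential.
\end{proof}

\subsection{Examples}

\begin{ex}
Complete noetherian local $\QQ$-algebras are exponential, so Theorem \ref{t-Z} recovers the equivalence $(*)$ of \cite{hdst}. The analytic local algebras $\CC\{t_1,\ldots,t_r\}/I$ are exponential as well. Indeed, a topologically nilpotent matrix lifts to a holomorphic germ $A(t)$ with $A(0)$ nilpotent. The series for $\exp A(t)$ and $\log(1+A(t))$ converge uniformly near the origin, and the Taylor expansions of their sums are the adic sums.
\end{ex}

\begin{counterex}
Let $R$ be the Henselization of $C[t]_{(t)}$. This is a discrete valuation ring of the kind treated in \cite{hdstt}. Its elements are algebraic over $C(t)$, and $e^t$ is not. Hence there is no $R$-linear tensor equivalence between $\mcrs(\lau Rx/R)$ and $\rep R\ZZ$, although $(**)$ is an equivalence.
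\end{counterex}

\begin{rmk}
In this counter-example the obstruction lies in the tensor product. Let $R$ be any Henselian noetherian local $\QQ$-algebra with algebraically closed residue field. In Step 3 of the proof of (3)$\Rightarrow$(1), replace $\exp(A-\vr)$ by $1+A-\vr$ and $\log(c^{-1}u)$ by $c^{-1}u-1$. Together with Theorem \ref{t-euler}(1), this gives an equivalence $\mcrs(\lau Rx/R)\simeq\rep R\ZZ$ of $R$-linear categories.
\end{rmk}

\end{document}
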